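\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\RC}{\mathsf{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{Sharp Bounds on the Multiparty\\ Communication Complexity of Addition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $k$ players holds an $n$-bit integer. They want to decide whether the sum is non-negative (\textsc{Sum-Greater}) or whether it is zero (\textsc{Sum-Equal}). Improving on Nisan (1993), Viola (2015) gave randomized protocols for these tasks that use $O(k\log k\log n)$ and $O(k \log k)$ bits respectively. Matching lower bounds were known only for a bounded number of players.

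We determine the complexity of both problems, for every fixed error probability in $(0,1/2)$ and with no restriction on interaction:
\begin{enumerate}
\item As $k$ and $n/\log k$ grow, the complexity of \textsc{Sum-Greater} is
\[
\left(\tfrac12+o(1)\right)\, k\,\log_2 k\,\log_2\frac{n}{\log_2 k}.
\]
\item As $k$ and $n$ grow, the complexity of \textsc{Sum-Equal} is
\[
(1+o(1))\, k\,\log_2\min\{2^n,\ \sqrt k,\ n+\log_2 k\}.
\]
\end{enumerate}
For all other $k$ and $n$ our bounds are tight up to constant factors. In particular, Viola's protocols have optimal order in his range $k\le n^{o(1)}$, and in that range we also obtain the asymptotic worst-case cost of evaluating a threshold gate. The main step shows that, within any window of digits, a protocol can only search for the scale of the sum by comparisons, and that it pays $(\frac12-o(1))k\log_2 k$ bits for each one.
\end{abstract}

\section{Introduction}

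Comparing a sum with a threshold is among the most basic distributed computations. It decides a weighted vote, and it evaluates a linear classifier whose features are stored on different machines. In complexity theory, Nisan \cite{Nis93} used cheap randomized protocols for this task to prove lower bounds for circuits and decision trees built from threshold gates.

For two players the task is the \textsc{Greater-Than} problem, whose randomized complexity on $n$-bit numbers is $\Theta(\log n)$ \cite{Nis93,Vio15}. For a growing number of players its complexity has remained open.

We work in the standard number-in-hand blackboard model. Each player sees only its own input, the players share random coins, and they take turns writing bits that everybody can read. We write $\RC_\eps(f)$ for the least worst-case number of bits in a protocol that computes $f$ with error probability at most $\eps$ on every input. Throughout, $\eps\in(0,1/2)$ is a constant and $\log$ is to base $2$.

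\medskip
\noindent{\bf Adding distributed numbers: Formulating the problem.}
The known protocols find the leading digit of the sum by binary search. Each step of the search is essentially a test of whether the high-order parts of the inputs cancel. With hashing, such a test takes $O(\log k)$ bits per player, and this leads to a total of $O(k\log k\log n)$ bits \cite{Vio15}. There are two places where one might hope to save:
\begin{enumerate}
\item Must a typical player send more bits in a single test as the number of players grows?
\item Can the tests share their cost? They all concern the same sum, so a bound such as $O(k\log k+k\log n)$ is conceivable.
\end{enumerate}
We show that on long inputs a test costs $(\frac12+o(1))\log k$ bits per player, and that the tests cannot share even a constant fraction of this cost.

\medskip
\noindent{\bf Our communication problems.}
Let $k\ge2$ and $n\ge1$. Player $i$ holds an integer $x_i$ with $|x_i|\le 2^n$, and $S=x_1+\dots+x_k$. The function $\SG_{k,n}$ (\textsc{Sum-Greater}) is $1$ exactly when $S\ge0$. The function $\SE_{k,n}$ (\textsc{Sum-Equal}) is $1$ exactly when $S=0$.

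\subsection{Previous work}

For $k\le n^{O(1)}$, Nisan \cite{Nis93} solved \textsc{Sum-Equal} with $O(k\log n)$ bits by reducing modulo a random prime, and \textsc{Sum-Greater} with $O(k\log^2n)$ bits. Viola \cite{Vio15}, whose work is the closest to ours, obtained $O(k\log k)$ and $O(k\log k\log n)$. Independently, Apon, Katz and Malozemoff \cite{AKM13} gave a protocol for \textsc{Sum-Equal} with $k\log k+O(k)$ bits.

Viola also proved the two-player $\Omega(\log n)$ bound for \textsc{Greater-Than}; other proofs appear in \cite{BW16,RS15}. For \textsc{Sum-Equal} he proved an $\Omega(k\log k)$ bound when addition is taken modulo certain numbers, such as primes of order $k^{1/4}$. Over the integers he obtained weaker bounds, including $\Omega(k\log\log k)$ for one-way protocols. Du, Mitzenmacher, Woodruff and Yang \cite{DMWY19} proved direct-sum versions of such bounds and applied them to data streams. We know of no earlier lower bound for \textsc{Sum-Greater} in which $k\log k$ is multiplied by a growing function of $n$, except for very small $k$, where this follows from the two-player bound.

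\subsection{Our protocols}

We first sharpen the known protocols so that they attain the right leading constants.

\begin{theorem}[Protocol for \textsc{Sum-Greater}]\label{thm:sg-upper}
For every $\eta>0$ there is $A=A(\eps,\eta)$ such that for all $k$ and $n$,
\[
\RC_\eps(\SG_{k,n})\le\left(\tfrac12+\eta\right)k\,(\log k+A)\left(\log\Big(2+\frac n{\log k}\Big)+A\right).
\]
\end{theorem}

For \textsc{Sum-Equal} the relevant parameter is $\Lambda_{k,n}=\min\{2^n,\sqrt k,n+\log k\}$.

\begin{theorem}[Protocol for \textsc{Sum-Equal}]\label{thm:se-upper}
$\RC_\eps(\SE_{k,n})\le k\log\Lambda_{k,n}+O_\eps(k\log\log(4\Lambda_{k,n}))$.
\end{theorem}

\subsection{Our lower bounds}

\noindent{\bf Deciding the sign.} Our main result matches Theorem~\ref{thm:sg-upper}. It places no upper bound on $n$ in terms of $k$.

\begin{theorem}[Lower bound for \textsc{Sum-Greater}]\label{thm:main}
For every $\eta>0$ there is $A=A(\eps,\eta)$ such that if $k\ge A$ and $n\ge A\log k$, then
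\[
\RC_\eps(\SG_{k,n})\ge\left(\tfrac12-\eta\right)k\,\log k\,\log\frac n{\log k}.
\]
\end{theorem}

When $n=O(\log k)$, announcing all the inputs is optimal up to a constant factor.

\begin{theorem}[Lower bound for \textsc{Sum-Greater}, short inputs]\label{thm:short}
As $\min\{k,n\}\to\infty$, we have $\RC_\eps(\SG_{k,n})\ge(1-o(1))\,k\min\{n,\frac1{40}\log k\}$.
\end{theorem}

\noindent{\bf Testing for zero.} Theorem~\ref{thm:se-upper} is the best of three protocols, and each is asymptotically optimal in its own range.

\begin{theorem}[Lower bound for \textsc{Sum-Equal}]\label{thm:se-lower}
As $\min\{k,n\}\to\infty$, we have $\RC_\eps(\SE_{k,n})\ge(1-o(1))\,k\log\Lambda_{k,n}$.
\end{theorem}

\noindent{\bf Consequences.} These theorems give the two formulas in the abstract, as well as the following.

\begin{corollary}\label{cor:all}
For all $k\ge2$ and $n\ge1$, with constants depending only on $\eps$,
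\[
\RC_\eps(\SG_{k,n})=\Theta\left(k\min\Big\{n,\ \log k\,\log\Big(2+\frac n{\log k}\Big)\Big\}\right),
\qquad
\RC_\eps(\SE_{k,n})=\Theta(k\log\Lambda_{k,n}).
\]
\end{corollary}

\begin{corollary}\label{cor:gate}
Suppose each of $k$ players holds $n$ Boolean variables, where $k\to\infty$ and $k=n^{o(1)}$. The maximum of $\RC_\eps(f)$ over linear threshold functions $f$ of these variables is $(\frac12+o(1))\,k\log k\log n$.
\end{corollary}

\noindent{\bf Discussion.} The leading constants do not depend on $\eps$: allowing error $0.49$ in place of $0.01$ saves only lower-order terms. We do not determine the leading constants when $k$ or $n$ is bounded, or for \textsc{Sum-Greater} throughout the range $n=\Theta(\log k)$.

\medskip
\noindent{\bf Organization.} Sections~\ref{sec:utech} and~\ref{sec:ltech} outline the ideas and credit their sources. After the preliminaries in Section~\ref{sec:prelim}, Section~\ref{sec:upper} gives the protocols. Sections~\ref{sec:window} and~\ref{sec:main} prove the main theorem, and Sections~\ref{sec:single} and~\ref{sec:cor} prove the remaining results.

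\section{Techniques for our protocols}\label{sec:utech}

The basic operation estimates $\xi S$ modulo $1$ for a public frequency $\xi$. Each player announces a rounded value of $\xi x_i$ modulo $1$. This is a nearly linear hash of the kind used in \cite{Vio15,AKM13}. If the rounding is random and unbiased, the $k$ errors mostly cancel, so a grid of $O(\sqrt k)$ points is fine enough. This accounts for the constant $\frac12$.

A random frequency of order $1/\Delta$ tests whether $|S|$ is small compared with $\Delta$. We search over $\Delta$ with the backtracking method of Feige, Raghavan, Peleg and Upfal \cite{FRPU94}. It is enough to find $|S|$ within a factor $O(k)$, so there are only $O(1+n/\log k)$ scales to search.

\section{Lower bound techniques}\label{sec:ltech}

\noindent{\bf Shift-invariance, scale by scale.}
Suppose the inputs are independent and uniform. Given a partial transcript they remain independent, with laws $\mu_i$. Their sum has a non-negligible Fourier coefficient at $\xi$ only if
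\[
\Psi(\xi)=\sum_i\big(1-|\widehat\mu_i(\xi)|\big)
\]
is small. If this fails for all $\xi$ between the scales $1/\Delta'$ and $1/\Delta$, then a random shift of size $\Delta$ and one of size $\Delta'$ have almost the same effect on the sum. On the other hand, $\Psi(\xi)=O(\log k)$ means that a typical player has revealed $\xi x_i$ modulo $1$ to precision about $k^{-1/2}$. Each such frequency therefore behaves like one comparison and costs about $\frac12k\log k$ bits.

Quantities like $\Psi$ go back at least to Hal\'asz \cite{Hal77}. Hosseini, Lovett and Yaroslavtsev \cite{HLY19} used the large Fourier coefficients shared by many players to turn protocols into linear sketches. Their argument needs the number of players to be large compared with the other parameters, whereas here each player may send far more than $k$ bits.

\medskip
\noindent{\bf Proof overview of Theorem~\ref{thm:main}.}
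In our hard distribution $S$ has a random sign and a random scale. We place the scales at the leaves of a $B$-ary tree, where $B$ is a large constant. A node on the path to the true scale is a \emph{window} of $B$ long digits, one of which contains the true scale. To study a window we condition on the digits above it and treat those below it as private coins. Conditioning on prefixes in this way is familiar from two-player bounds \cite{MNSW98,Vio15,RS15}.

Within a window we follow the protocol and stop whenever a frequency of a new scale gets a small value of $\Psi$. We also stop if many players reveal a great deal about one digit. Up to that point the Fourier errors are small, however long the protocol is. We show that the protocol learns almost nothing about the sign unless it has confined the \emph{other} $B-1$ digits to a set of measure about $2^{-\frac12k\log k\log B}$. These digits are disjoint for different windows on the path, so the measures multiply. A martingale argument shows that almost all windows pay on a common event of constant probability, which makes the leading constant independent of $\eps$.

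\medskip
\noindent{\bf Proof overview of Theorems~\ref{thm:short} and~\ref{thm:se-lower}.}
Here it suffices to examine one large rectangle at a time. The Fourier transform of the sum is then concentrated near rationals with small denominators, so the sum is nearly invariant under a shift by a suitable factorial. G\"o\"os, Harms, Richter and Sofronova \cite{GHRS26} recently combined major arcs with a factorial shift for the two-player point--line incidence problem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Protocols}

A deterministic protocol is a binary tree. Each internal node belongs to a player, whose input determines the next bit, and each leaf carries an output. The inputs that reach a node form a product set, called a \emph{rectangle}. A public-coin protocol is a distribution over deterministic ones.

If the players use only private coins, the probability of reaching a node $\pi$ has the form $\prod_i a_i^\pi(x_i)$. Here $a_i^\pi(x_i)$ is the probability that the coins of player $i$ are consistent with $\pi$. If $\pi$ belongs to player $j$, then $a_j^\pi=a_j^{\pi0}+a_j^{\pi1}$, and the other factors are the same at $\pi$ and at its children.

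\subsection{Tools from probability and Fourier analysis}

Half-open intervals $[a,b)$ denote sets of integers. We write $\|x\|$ for the distance from $x$ to $\Z$. For a finitely supported $\mu:\Z\to\R$ let $\widehat\mu(\xi)=\sum_x\mu(x)e^{2\pi \mathrm{i}\xi x}$. Integrals over $\xi$ are over one period.

\begin{fact}\label{fact:fourier}
\emph{(i)} If $\nu$ is uniform on $[0,\Delta)$ or on $[-\Delta,0)$, then $|\widehat\nu(\xi)-1|\le2\pi\Delta\|\xi\|$ and $|\widehat\nu(\xi)|\le1/(2\Delta\|\xi\|)$.

\emph{(ii)} If $\mu$ is a distribution and $\widehat\mu(\xi)=|\widehat\mu(\xi)|e^{2\pi \mathrm{i}\theta}$, then $8\,\E_{x\sim\mu}\|\xi x-\theta\|^2\le1-|\widehat\mu(\xi)|$.
\end{fact}

Part (i) is standard, and part (ii) follows from $1-\cos2\pi y\ge8\|y\|^2$.

\begin{fact}\label{fact:ap}
Let $0<\alpha\le\rho\le1$. An arithmetic progression with difference $\pm\alpha$ and at most $H+1$ terms has at most $(\alpha H+2)\cdot2\rho/\alpha$ terms in any given arc of $\R/\Z$ of length $\rho$.
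\end{fact}

Indeed, the progression meets at most $\alpha H+2$ integer translates of the arc, and each translate contains at most $\rho/\alpha+1$ terms.

\begin{fact}[Chernoff bounds]\label{fact:chernoff}
Let $X$ be a sum of independent random variables with values between $0$ and $1$. Then $\Pr[X\ge a]\le2^{-a}$ for $a\ge6\E X$, and $\Pr[X\le\frac23\E X]\le e^{-\E X/18}$.
\end{fact}

\section{The protocols: Proof of Theorems~\ref{thm:sg-upper} and~\ref{thm:se-upper}}\label{sec:upper}

Given a public real $\xi$ and integer $p$, each player rounds $p\xi x_i$ to a neighboring integer, independently and without bias, and announces the result modulo $p$. Let $Z\in\R/\Z$ be the total divided by $p$. This costs $k\lceil\log p\rceil$ bits, and Chebyshev's inequality gives
\begin{equation}\label{eq:phase}
\Pr\big[\|Z-\xi S\|\ge\gamma\big]\le\frac k{4p^2\gamma^2}\qquad\text{for all }\gamma>0.
\end{equation}

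\begin{lemma}[Scale test]\label{lem:test}
For $0<\gamma<1$ and $\Delta\ge1$, the players can distinguish $|S|\le\gamma\Delta$ from $|S|\ge\Delta$ with error at most $13\gamma$, using $k(\frac12\log k+O_\gamma(1))$ bits.
\end{lemma}

\begin{proof}
Choose $\xi$ uniformly between $0$ and $1/\Delta$, take $p=\lceil\gamma^{-3/2}\sqrt k\rceil$, and answer ``small'' if $\|Z\|\le2\gamma$. By \eqref{eq:phase}, $\|Z-\xi S\|<\gamma$ except with probability $\gamma$. If $|S|\le\gamma\Delta$ then $\|\xi S\|\le\gamma$. If $|S|\ge\Delta$ then $\xi S$ is uniform on an interval of length at least $1$, so $\Pr[\|\xi S\|\le3\gamma]\le12\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:se-upper}]
Announcing the inputs costs $k(n+2)$ bits. Lemma~\ref{lem:test} with $\Delta=1$ costs $\frac12k\log k+O_\eps(k)$ bits. The third option is Nisan's protocol. A nonzero $S$ has at most $m=n+\log k$ prime factors, so the players may announce their inputs modulo a random one of the first $\lceil m/\eps\rceil$ primes. These primes have size $O_\eps(m\log m)$.
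\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sg-upper}]
Assume $\eta\le1$. Let $\beta=\lceil4/\eta\rceil$ and $\gamma=\eps\eta/(156(\beta+2))$, and let $a$ be the least integer that is at least $\log k$ and at least $3(1+\log(1/\gamma))/\eps$. Choose $j_0\in[0,a)$ uniformly and put $\Delta_j=2^{j_0+aj}$. Let $j^*$ be the least $j\ge0$ with $|S|<\Delta_j$. Then $j^*<m$, where $m=4+n/\log k$.

At most $1+\log(1/\gamma)$ powers of two lie strictly between $|S|$ and $|S|/\gamma$. So, except with probability $\eps/3$, no $\Delta_j$ does. In that case the scale test at $\Delta_j$ decides whether $j^*\le j$ with error at most $13\gamma$.

Form the $2^\beta$-ary tree of intervals of depth $L=\lceil(\log m)/\beta\rceil$ over the indices $[0,2^{\beta L})$. Below each leaf attach an infinite path of copies of that leaf. Start at the root and take $T=\lceil(1+\eta)L\rceil\le2L$ steps. In each step, use two tests to check that $j^*$ lies in the current interval, omitting this at the root. Move to the parent if the check fails. Otherwise choose a child with at most $\beta$ further tests.

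A step with no wrong test moves one edge toward the end of the path below $j^*$, and any other step loses at most one edge. By Markov's inequality, more than $\eta L/2$ steps contain a wrong test with probability at most $52\gamma(\beta+2)/\eta=\eps/3$. Otherwise the walk ends at a copy of $j^*$. The number of tests is at most $(\beta+2)T\le(1+2\eta)\log m+O_\eta(1)$.

Finally put $\xi=1/(4\Delta_{j^*})$. Then $|\xi S|<1/4$, and either $S=0$ or $|\xi S|\ge2^{-a-2}$. By \eqref{eq:phase} with $p=O_\eps(2^a\sqrt k)$, a further $O_{\eps,\eta}(k\log k)$ bits decide whether $S\ge0$ with error at most $\eps/3$.
\end{proof}

\section{A structural result for a single window}\label{sec:window}

The goal of this section is Lemma~\ref{lem:window}. Only its statement and the setup preceding it are used later.

\subsection{Setup}

Fix integers $B\ge2$ and $D\ge1$. In this section $k$ is sufficiently large in terms of $B$ and $D$, and $o(1)$ denotes a bound that depends only on $k,B,D$ and tends to $0$ as $k\to\infty$. Put $r=k-1$ and
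\[
\delta=\frac1{4B},\qquad t=\frac k{80B^2},\qquad K_0=k^{160B^2D},\qquad K=4K_0^B,\qquad g=k^3K,\qquad V=\ln g.
\]
Then $g=k^{O(1)}$ and $V=O(\log k)$. We also put
\begin{equation}\label{eq:lambda}
\lambda=D\left(r\log\frac{\sqrt{k/V}}{17}-3k\right)=\left(\tfrac12-o(1)\right)Dk\log k.
\end{equation}

Let $G\ge g^2$ be any integer, let $M=G^B$, and let $\Delta_0,\dots,\Delta_{B-1}$ be any integers with
\begin{equation}\label{eq:scales}
gG^b\le\Delta_b\le G^{b+1}/g.
\end{equation}
Let $\nu_{b,1}$ be uniform on $[0,\Delta_b)$ and $\nu_{b,-1}$ be uniform on $[-\Delta_b,0)$.

In the \emph{window experiment} we choose $b\in[0,B)$, $\sigma\in\{\pm1\}$ and $w\in[0,M)^r$ independently and uniformly, and draw $e\sim\nu_{b,\sigma}$. Player $i\le r$ receives $w_i$. Player $k$ receives
\[
z=w_1+\dots+w_r+e\ \in\ I:=[-M,kM).
\]
They run a private-coin protocol, of any length, and reach a leaf $\Pi$.

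Write $w[s]$ for the vector of the $s$-th base-$G$ digits of $w_1,\dots,w_r$, where digit $s$ has weight $G^s$. Write $w[>s]$ and $w[<s]$ for the higher and lower digits.

\begin{definition}
For $T\subseteq[0,M)^r$ and uniform $w$, let
\[
\vol_b(T)=\E_{w[>b]}\ \max_{w[b]}\ \Pr_{w[<b]}[w\in T].
\]
\end{definition}

Thus $\vol_b(T)$ is the probability of $T$ when the digits are revealed from the top and an adversary chooses digit $b$.

\begin{lemma}[Window lemma]\label{lem:window}
For every private-coin protocol there are sets $T_{\pi,b}\subseteq[0,M)^r$, indexed by leaves $\pi$ and by $b\in[0,B)$, such that $\vol_b(T_{\pi,b})\le2^{-\lambda}$ and, in the window experiment,
\[
\E\Big[\ \big|\E[\sigma\mid\Pi,b]\big|\cdot\one\{w\notin T_{\Pi,b}\}\ \Big]\le\frac{12\cdot2^D}B.
\]
\end{lemma}

\subsection{The stopping procedure}

Let $P_{b,\sigma}$ be the law of the experiment given $b$ and $\sigma$, and let $P_b$ be its average over $\sigma$. Let $Q$ be the law of a run in which $z$ is uniform on $I$ and independent of $w$. We write $Q(\pi)$ for the probability of reaching $\pi$, and similarly for the other laws. Nodes with $Q(\pi)=0$ are never reached; we ignore them and take $T_{\pi,b}=\emptyset$ there.

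Let $\bar a_i^\pi$ be the average of $a_i^\pi$ over the inputs of player $i$. Then $Q(\pi)=\prod_{i\le k}\bar a_i^\pi$. Under $Q$, given that $\pi$ is reached, the inputs are independent, and $w_i$ has law
\[
\mu_i^\pi=f_i^\pi/M,\qquad\text{where } f_i^\pi=a_i^\pi/\bar a_i^\pi.
\]
Player $i\le r$ is \emph{heavy} at $\pi$ if $f_i^\pi(w_i)>K$, and \emph{light} otherwise.

For $s\in[0,B)$ let $H^\pi_{i,s}$ be the set of $v\in[0,M)$ such that
\[
\mu_i^\pi\{v':v'\text{ agrees with }v\text{ in digits}\ge s\}\ >\ \frac{K_0}G\cdot\mu_i^\pi\{v':v'\text{ agrees with }v\text{ in digits}>s\}.
\]
These sets have two properties.
\begin{itemize}
\item[(H1)] Membership in $H_{i,s}^\pi$ depends only on digits $\ge s$. For each value of the digits $>s$, at most a $1/K_0$ fraction of the values of digit $s$ give a member.
\item[(H2)] If $f_i^\pi(v)>K_0^B=K/4$, then $v\in H_{i,s}^\pi$ for some $s$. (Otherwise, chain together the $B$ reverse inequalities.)
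\end{itemize}
We track the quantities
\[
\Phi_s^\pi=\sum_{i\le r}\mu_i^\pi(H_{i,s}^\pi),\qquad\qquad\Psi^\pi(\xi)=\sum_{i\le r}\big(1-|\widehat{\mu_i^\pi}(\xi)|\big).
\]
Each changes by at most $1$ along an edge of the tree, because only the speaker's term can change. For $|\xi|\le1/2$, the \emph{band} of $\xi$ is the largest $s\in\{0,\dots,B\}$ with $|\xi|\le G^{-s}$.

The following procedure reads a path down from the root. It maintains a set of \emph{marked} indices, initially $\{0,B\}$, and records some subsets of $[0,M)^r$, which we call \emph{constraints}. At the current node $\pi$ it applies the first rule that is applicable, making its choices in some fixed way. If no rule applies, it moves to the next node.
\begin{itemize}
\item[(a)] \emph{Some $s$ has $\Phi^\pi_s\ge t$.} Mark $s$, record the constraint
\[
\#\{i\le r:w_i\in H_{i,s}^\pi\}\ge t/2,
\]
and halt.
\item[(b)] \emph{Some $\xi$ in an unmarked band $s$ has $\Psi^\pi(\xi)\le V$.} Mark $s-1$, $s$ and $s+1$. Let $\theta_i$ be the phase of $\widehat{\mu_i^\pi}(\xi)$ as in Fact~\ref{fact:fourier}(ii), and record the constraint
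\[
\sum_{i\le r}\|\xi w_i'-\theta_i\|^2\le2V,\qquad\text{where }w_i'=G^{s-1}\lfloor w_i/G^{s-1}\rfloor.
\]
Halt if this is the $D$-th use of this rule. Otherwise examine $\pi$ again.
\item[(c)] \emph{The node $\pi$ is a leaf.} Halt.
\end{itemize}
The procedure depends only on the path read so far. Each application of a rule is a \emph{stop}, and there are at most $D$ stops. Let $\tau$ be the node where the procedure halts.

Let $\cN_d$ be the set of nodes at which a $d$-th stop occurs. Every path contains at most one of them. For $\pi\in\cN_d$ let $\cJ_d(\pi)$ be the set of maximal intervals of indices that are unmarked just before that stop. For every $\pi\in\cN_d$,
\begin{equation}\label{eq:stop}
\Phi_s^\pi\le t+1\ \text{ for all }s,\qquad\Psi^\pi(\xi)\ge V-1\ \text{ if the band of $\xi$ lies in some }J\in\cJ_d(\pi).
\end{equation}
At the root this holds because $\Phi_s=0$ and, by Fact~\ref{fact:fourier}(i), $\Psi(\xi)\ge r/2$ for $|\xi|>1/M$. At any other node it holds because no rule applied when the procedure left the parent, and marks are never removed.

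\subsection{Few players are heavy}

The procedure is defined in terms of $Q$. A single light player lets us pass from $Q$ to the true law. Below, $w_{-i}$ denotes $w$ without its $i$-th coordinate.

\begin{claim}\label{clm:change}
For all $b,\sigma$, every node $\pi$, every $i\le r$ and every value $v$,
\[
P_{b,\sigma}[\pi\text{ is reached},\ w_{-i}=v,\ i\text{ is light at }\pi]\le(k+1)K\cdot Q[\pi\text{ is reached},\ w_{-i}=v].
\]
\end{claim}

\begin{proof}
Let $c=M^{-(r-1)}\prod_{j\le r,\,j\ne i}a_j^\pi(v_j)$. The probability on the right is $c\,\bar a_i^\pi\bar a_k^\pi$. The one on the left is at most
\[
\frac cM\,K\bar a_i^\pi\sum_{z\in I}a_k^\pi(z)\sum_{w_i}\nu_{b,\sigma}\Big(z-w_i-\sum_{j\ne i}v_j\Big)\le\frac cM\,K\bar a_i^\pi\cdot|I|\,\bar a_k^\pi,
\]
and $|I|=(k+1)M$.
\end{proof}

\begin{claim}\label{clm:heavy}
Let $u=\lceil\delta k\rceil$. Under each $P_{b,\sigma}$, with probability $1-o(1)$, fewer than $u$ players are heavy at every node up to and including $\tau$.
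\end{claim}

\begin{proof}
Let $\tau_i$ be the first node at which $u$ players other than $i$ are heavy. It is determined by the path and $w_{-i}$. Write $\tau_i\preceq\tau$ if it exists and occurs no later than $\tau$.

Nobody is heavy at the root, and the number of heavy players changes by at most one along an edge. If it reaches $u$ by the time of $\tau$, then at the first such node exactly $u<r$ players are heavy. So for some $i$ we have $\tau_i\preceq\tau$ with $i$ light at $\tau_i$. By Claim~\ref{clm:change}, this has probability at most $(k+1)K\sum_iQ[\tau_i\preceq\tau]$.

Given the inputs, $1/f_j^\pi(w_j)$ is a supermartingale along the path. Indeed, when $j$ speaks at $\pi$, its expected next value is
\[
\sum_{\pi'}\frac{a_j^{\pi'}(w_j)}{a_j^\pi(w_j)}\cdot\frac{\bar a_j^{\pi'}}{a_j^{\pi'}(w_j)}\le\frac{\bar a_j^\pi}{a_j^\pi(w_j)},
\]
where $\pi'$ ranges over the children with $a_j^{\pi'}(w_j)>0$. Condition on the inputs and on the path up to $\tau_i\preceq\tau$. By optional stopping, a player $j$ who is heavy at $\tau_i$ has $f_j^\tau(w_j)\le K/4$ with probability at most $1/4$. Let $X$ count the $j\le r$ with $f_j^\tau(w_j)>K/4$. By Markov's inequality, $X\ge u/2$ with conditional probability at least $1/2$. Hence $Q[\tau_i\preceq\tau]\le2Q[X\ge u/2]$.

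Under $Q$ and given $\tau$, the variable $X$ is a sum of independent indicators. By (H2) and \eqref{eq:stop}, its mean is at most $B(t+1)\le u/12$. Fact~\ref{fact:chernoff} gives $Q[X\ge u/2]\le2^{-u/2}$. The claim follows because $K=k^{O(1)}$.
\end{proof}

\subsection{Shift-invariance across unmarked scales}

Let $\widetilde P_{b,\sigma}(\pi)$ be the probability under $P_{b,\sigma}$ that $\pi$ is reached and that both members of an independent, uniformly random pair of distinct players from $\{1,\dots,r\}$ are light at $\pi$. Let $\widetilde P_b$ be the average over $\sigma$. Clearly $\widetilde P_{b,\sigma}\le P_{b,\sigma}$, and Claim~\ref{clm:heavy} gives
\begin{equation}\label{eq:trunc}
\sum_{\pi\in\cN_d}\big(P_{b,\sigma}(\pi)-\widetilde P_{b,\sigma}(\pi)\big)\le\frac{2u}r+o(1)\le3\delta.
\end{equation}

\begin{claim}\label{clm:shift}
Let $\pi\in\cN_d$, and let $b,b'$ lie in the same interval of $\cJ_d(\pi)$. For all signs $\sigma,\sigma'$,
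\[
\big|\widetilde P_{b,\sigma}(\pi)-\widetilde P_{b',\sigma'}(\pi)\big|\le o(1)\cdot Q(\pi).
\]
\end{claim}

\begin{proof}
Assume $b\le b'$, fix the pair $\{i,j\}$, and drop the superscript $\pi$. Let $\mu_i'$ be the restriction of $\mu_i$ to $\{f_i\le K\}$, without renormalizing, and define $\mu_j'$ likewise. Let $\varphi$ be the convolution of $\mu_i'$, $\mu_j'$ and the remaining $\mu_l$ with $l\le r$. The probability under $P_{b,\sigma}$ of reaching $\pi$ with $i$ and $j$ light is
\[
\Big(\prod_{l\le r}\bar a_l\Big)\sum_{z\in I}a_k(z)\,(\varphi*\nu_{b,\sigma})(z).
\]
By Fourier inversion, the two probabilities therefore differ by at most
\[
Q(\pi)\,|I|\int|\widehat{\mu_i'}|\,|\widehat{\mu_j'}|\,F\,d\xi,\qquad\text{where }F=|\widehat\nu_{b,\sigma}-\widehat\nu_{b',\sigma'}|\prod_{l\le r,\ l\ne i,j}|\widehat\mu_l|.
\]
We bound $F(\xi)$ according to the band $s$ of $\xi$.
\begin{itemize}
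\item If $s>b'$, then $|\xi|\le G^{-b'-1}$. By \eqref{eq:scales} and Fact~\ref{fact:fourier}(i), both transforms $\widehat\nu$ are within $2\pi/g$ of $1$.
\item If $s<b$, then $|\xi|>G^{-b}$. Both transforms have modulus at most $1/(2g)$.
\item If $b\le s\le b'$, then by \eqref{eq:stop} the product is at most $e^{2-\Psi(\xi)}\le e^3/g$.
\end{itemize}
In every case $F\le41/g$. By Cauchy--Schwarz and Parseval, $\int|\widehat{\mu_i'}||\widehat{\mu_j'}|\le K/M$. The difference is thus at most $41(k+1)k^{-3}Q(\pi)$. Now average over the pair.
\end{proof}

It follows that the stops find $b$ no faster than a comparison tree would.

\begin{claim}\label{clm:search}
In the window experiment, $b$ is marked at the end of the procedure with probability at most $10\cdot2^D/B$.
\end{claim}

\begin{proof}
Let
\[
W_d=\sum_{\pi\in\cN_d}\ \sum_{J\in\cJ_d(\pi)}\max_{b\in J}P_b(\pi),
\]
and define $W_d'$ in the same way with a minimum. For each $\pi$ and $J$,
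\[
\max_{b\in J}P_b(\pi)-\min_{b\in J}P_b(\pi)\le\max_{b\in J}\widetilde P_b(\pi)-\min_{b\in J}\widetilde P_b(\pi)+\sum_{b\in J}\big(P_b(\pi)-\widetilde P_b(\pi)\big).
\]
So Claim~\ref{clm:shift} and \eqref{eq:trunc} give $W_d-W_d'\le o(1)+3\delta B\le1$.

Initially there is one interval, so $W_1'\le1$. Now fix $\pi\in\cN_d$. The $d$-th stop marks consecutive indices, so it leaves at most two maximal unmarked intervals $J'$ inside each $J\in\cJ_d(\pi)$. For each such $J'$, summing over the $\pi'\in\cN_{d+1}$ at or below $\pi$ gives
\[
\sum_{\pi'}\min_{b\in J'}P_b(\pi')\le\min_{b\in J'}P_b(\pi)\le\max_{b\in J}P_b(\pi).
\]
Hence $W_{d+1}'\le2W_d$, and by induction $W_d\le3\cdot2^{d-1}-1$.

A stop marks at most three indices, so $b$ first becomes marked at the $d$-th stop with probability at most $3W_d/B$. Including the case $b=0$, the total is at most $(1+9\cdot2^D)/B$.
\end{proof}

\subsection{The constraints are satisfied and have small volume}

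\begin{claim}\label{clm:pass}
Under each $P_{b,\sigma}$, with probability $1-o(1)$, the input $w$ satisfies all recorded constraints.
\end{claim}

\begin{proof}
Fix $d$ and $\pi\in\cN_d$. We show that if the constraint recorded at this stop fails, then for every $i\le r$ the vector $w_{-i}$ lies in a set whose probability under $Q$, given $\pi$, is at most $g^{-2}$.

For rule (a), failure implies that fewer than $t/2$ players $j\ne i$ have $w_j\in H_{j,s}^\pi$. This count has mean at least $t-1$. By Fact~\ref{fact:chernoff} the probability is at most $e^{-(t-1)/18}\le g^{-2}$.

For rule (b), let $Y_j=4\|\xi w_j-\theta_j\|^2\le1$. By Fact~\ref{fact:fourier}(ii), the sum of the $Y_j$ has mean at most $V/2$. Since $|\xi(w_j-w_j')|\le1/G$, failure implies $2V<\frac12\sum_jY_j+2r/G^2$. Hence $\sum_{j\ne i}Y_j>4V-2\ge3V$. By Fact~\ref{fact:chernoff} the probability is at most $2^{-3V}\le g^{-2}$.

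By Claim~\ref{clm:heavy}, except with probability $o(1)$ there is a light player at every stop. Summing Claim~\ref{clm:change} over $d$, $\pi$ and $i$ bounds the remaining failure probability by $Dr(k+1)Kg^{-2}=o(1)$.
\end{proof}

Say that a constraint from rule (a) \emph{uses} digit $s$, and that one from rule (b) uses digits $s-1$ and $s$. A constraint depends only on the digits it uses and on higher digits.

\begin{claim}\label{clm:small}
Fix the digits above those used by a constraint, and choose the used digits uniformly. The constraint holds with probability at most $2^{-\lambda}$ if it comes from rule \emph{(a)}, and at most $2^{-\lambda/D}$ if it comes from rule \emph{(b)}.
\end{claim}

\begin{proof}
For rule (a), (H1) and a union bound over sets of players give $2^rK_0^{-t/2}=2^rk^{-Dk}\le2^{-\lambda}$.

For rule (b) we have $1\le s\le B-1$. The variables $\xi w_i'$ are independent. Each is uniform on a progression with $G^2$ terms and difference $\pm\alpha$, where $\alpha=|\xi|G^{s-1}$ satisfies $G^{-2}<\alpha\le G^{-1}$. Put $\rho=\sqrt{V/k}$. By Fact~\ref{fact:ap}, every arc of length $\rho$ has probability at most $6\rho$. Therefore
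\[
\E\exp\big(-\|\xi w_i'-\theta_i\|^2/\rho^2\big)\le12\rho\sum_{j\ge0}e^{-j^2}\le17\rho.
\]
By Markov's inequality the constraint holds with probability at most $e^{2V/\rho^2}(17\rho)^r=e^{2k}(17\rho)^r\le2^{-\lambda/D}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Run the procedure on the path to a leaf $\pi$. If it marks $b$, or halts by rule (c), put $T_{\pi,b}=\emptyset$. Otherwise let $T_{\pi,b}$ be the intersection of the recorded constraints.

In the latter case no constraint uses digit $b$, because used digits are marked. Moreover, either there is a constraint from rule (a), or there are $D$ constraints from rule (b). The bands of these $D$ constraints differ pairwise by at least $2$, so they use disjoint pairs of digits. Revealing the digits from the top and applying Claim~\ref{clm:small} gives $\vol_b(T_{\pi,b})\le2^{-\lambda}$.

If $w\notin T_{\Pi,b}$, then $b$ is marked, or a constraint fails, or the procedure halts by rule (c) with $b$ unmarked. By Claims~\ref{clm:search} and~\ref{clm:pass}, the first two events have total probability at most $10\cdot2^D/B+o(1)$. The third event contributes
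\[
\frac1B\sum_b\sum_{d\le D}\sum_\pi\tfrac12\big|P_{b,1}(\pi)-P_{b,-1}(\pi)\big|
\]
to the expectation, where $\pi$ ranges over the leaves at which the $d$-th stop uses rule (c) with $b$ unmarked. By Claim~\ref{clm:shift} with $b'=b$, and by \eqref{eq:trunc}, this is at most $D(3\delta+o(1))\le D/B$. The three contributions add up to at most $12\cdot2^D/B$.
\end{proof}

\section{Lower bound for \textsc{Sum-Greater}: Proof of Theorem~\ref{thm:main}}\label{sec:main}

Recall that we must show $\RC_\eps(\SG_{k,n})\ge(\frac12-\eta)k\log k\log(n/\log k)$ once $k$ and $n/\log k$ are large. We may assume $\eta<1/2$. Put $\gamma=\frac12-\eps$, and choose constants $B$ and $D$ with
\begin{equation}\label{eq:BD}
\kappa:=\frac{13\cdot2^D}B\le\frac{\gamma^2\eta}2\qquad\text{and}\qquad D\ge(1-\eta)\log B.
\end{equation}
For this, first fix $\log B-D$ to be a large integer and then take $D$ large. Let $r$, $g$ and $\lambda$ be as in Section~\ref{sec:window}.

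\subsection{The hard distribution}

Let $L$ be the largest integer with $kg^{2B^L}\le2^n$. Since $\log g=O(\log k)$,
\begin{equation}\label{eq:L}
L\log B\ge\log(n/\log k)-O(1).
\end{equation}
For $0\le\ell\le L$ put $G_\ell=g^{2B^{L-\ell}}$, so that $G_{\ell-1}=G_\ell^B$ and $G_L=g^2$.

Choose $\mathbf b=(b_1,\dots,b_L)\in[0,B)^L$, a sign $\sigma$, and $x\in[0,G_0)^r$, independently and uniformly. Put
\[
\Delta=g\prod_{\ell=1}^LG_\ell^{b_\ell}.
\]
Let $e$ be uniform on $[0,\Delta)$ if $\sigma=1$, and on $[-\Delta,0)$ if $\sigma=-1$. Player $i\le r$ receives $-x_i$, and player $k$ receives $y=x_1+\dots+x_r+e$. All inputs have absolute value at most $kG_0\le2^n$. Their sum is $e$, so the correct answer determines $\sigma$.

Take a protocol of cost $C$ with error at most $\eps$. Fix its coins so that its error on this distribution is at most $\eps$, and let $\Pi$ be the leaf reached.

\subsection{Reduction to windows}

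Fix a level $\ell\in\{1,\dots,L\}$. Put $G=G_\ell$, $M=G_{\ell-1}$ and $U=\prod_{j<\ell}G_j^{b_j}$. Then $MU$ divides $G_0$, and we can write
\[
x_i=(h_i^\ell M+w_i^\ell)\,U+v_i,\qquad w_i^\ell\in[0,M),\quad v_i\in[0,U).
\]
Given $\mathbf b$, the three parts are independent and uniform. Consecutive levels are nested as follows.
\begin{itemize}
\item[($*$)] The vector $w^{\ell+1}$ is the digit $w^\ell[b_\ell]$, and $h^{\ell+1}$ consists of $h^\ell$ together with $w^\ell[>b_\ell]$.
\end{itemize}

Condition on $(b_j)_{j\ne\ell}$ and $h^\ell$, and drop the superscripts. We have $\Delta=U\Delta_{b_\ell}$, where $\Delta_b=gG^b\prod_{j>\ell}G_j^{b_j}$. The last product lies between $1$ and $G/g^2$, so \eqref{eq:scales} holds.

Define a private-coin protocol for this window as follows. Every player $i\le k$ draws $v_i\in[0,U)$ uniformly. Player $i\le r$ forms $x_i$ from $w_i$ by the formula above. Player $k$ forms $y=(M\sum_ih_i+z)U+v_k$ from $z\in I$; note that $|y|\le kG_0$. They then run the original protocol. The new protocol has the same leaves, and Lemma~\ref{lem:window} provides sets $T_{\pi,b}$ for it.

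We say that level $\ell$ is \emph{charged} for $(\pi,\mathbf b,x)$ if $w^\ell\in T_{\pi,b_\ell}$, using the sets that belong to $\ell$, $(b_j)_{j\ne\ell}$ and $h^\ell$. When no leaf is mentioned we mean $\pi=\Pi$. Let
\[
Z_\ell=\E[\sigma\mid\Pi,\mathbf b,h^\ell].
\]

\begin{lemma}\label{lem:level}
For every $\ell$, we have $\E\big[|Z_\ell|\cdot\one\{\ell\text{ is not charged}\}\big]\le\kappa$.
\end{lemma}

\begin{proof}
Keep the conditioning above. In the hard distribution write $e=e'U+v'$, where $e'\sim\nu_{b_\ell,\sigma}$ and $v'\in[0,U)$ is uniform and independent. Write $v_1+\dots+v_r+v'=cU+v_k$ with $v_k\in[0,U)$. Then $v_1,\dots,v_k$ are uniform, and independent of each other and of $(b_\ell,\sigma,w,e')$. They determine the carry $c$, which satisfies $0\le c\le r$. Moreover
\[
y=\Big(M\sum_ih_i+z\Big)U+v_k\qquad\text{with}\qquad z=\sum_iw_i+e'+c.
\]
This differs from the window experiment only by the term $c$. Since $e'$ is uniform on at least $g$ consecutive integers, the two laws $P$ and $P'$ of $(\Pi,b_\ell,\sigma,w)$ have total variation distance at most $r/g$.

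Let $Z=Z_\ell$ and $Z'$ be the conditional means of $\sigma$ given $(\Pi,b_\ell)$ under the true law $P$ and the window law $P'$, set to $0$ where undefined. For each value $\omega$ of $(\Pi,b_\ell)$,
\[
P(\omega)\,|Z(\omega)-Z'(\omega)|\le|P(\omega)Z(\omega)-P'(\omega)Z'(\omega)|+|P(\omega)-P'(\omega)|.
\]
Summing gives $\E_P|Z-Z'|\le4r/g$. Changing the measure from $P$ to $P'$ costs another $r/g$. So by Lemma~\ref{lem:window} the conditional expectation is at most $12\cdot2^D/B+5r/g\le\kappa$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:many}
With probability at least $\gamma/2$, at least $(1-\eta)L$ levels are charged.
\end{lemma}

\begin{proof}
By ($*$), the sequence $Z_1,\dots,Z_L$ is a martingale. The leaf predicts $\sigma$ with error at most $\eps$, so $\E|Z_1|\ge2\gamma$. Let $\mathcal G$ be the event that $|Z_\ell|\ge\gamma$ for all $\ell$. Stop the submartingale $|Z_\ell|$ when it first falls below $\gamma$, or at time $L$. This gives $2\gamma\le\gamma+\Pr[\mathcal G]$, so $\Pr[\mathcal G]\ge\gamma$.

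By Lemma~\ref{lem:level}, $\Pr[\mathcal G\text{ holds and $\ell$ is not charged}]\le\kappa/\gamma$ for each $\ell$. By Markov's inequality and \eqref{eq:BD}, the probability that $\mathcal G$ holds and more than $\eta L$ levels are not charged is at most $\kappa/(\gamma\eta)\le\gamma/2$.
\end{proof}

\begin{lemma}\label{lem:multiply}
Fix a leaf $\pi$, a vector $\mathbf b$ and a set $\mathcal L$ of levels. For uniform $x$, the probability that every level in $\mathcal L$ is charged for $(\pi,\mathbf b,x)$ is at most $2^{-\lambda|\mathcal L|}$.
\end{lemma}

\begin{proof}
Let $F_\ell$ be the event that all levels $j\ge\ell$ in $\mathcal L$ are charged. Let $p_\ell$ be the maximum of $\Pr[F_\ell\mid h^\ell]$ over $h^\ell$, and let $p_{L+1}=1$. If $\ell\notin\mathcal L$, then $p_\ell\le p_{\ell+1}$.

Suppose $\ell\in\mathcal L$. Fix $h^\ell$, and write $w=w^\ell$ and $b=b_\ell$. By ($*$), the event $F_{\ell+1}$ depends only on $w[>b]$ and $w[b]$, and its probability given $w[>b]$ is at most $p_{\ell+1}$. Hence
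\[
\Pr[F_\ell\mid h^\ell]=\E_{w[>b]}\,\E_{w[b]}\Big[\one_{F_{\ell+1}}\Pr_{w[<b]}[w\in T_{\pi,b}]\Big]\le p_{\ell+1}\,\vol_b(T_{\pi,b})\le2^{-\lambda}p_{\ell+1}.
\]
The lemma follows by downward induction on $\ell$.
\end{proof}

In the hard distribution $x$ is uniform and independent of $\mathbf b$. There are at most $2^C$ leaves and $2^L$ sets of levels. Lemmas~\ref{lem:many} and~\ref{lem:multiply} and a union bound therefore give
\[
\gamma/2\le2^C\cdot2^L\cdot2^{-(1-\eta)\lambda L}.
\]
By \eqref{eq:lambda}, \eqref{eq:BD} and \eqref{eq:L},
\[
C\ge(1-\eta)\lambda L-L-\log\frac2\gamma\ge(1-\eta)^2\left(\tfrac12-o(1)\right)k\log k\left(\log\frac n{\log k}-O(1)\right).
\]
The $o(1)$ term tends to zero with growing $k$, uniformly in $n$, and the $O(1)$ term depends only on $\eps$ and $\eta$. Since $(1-\eta)^2/2>\frac12-\eta$, Theorem~\ref{thm:main} follows. \qed

\section{Single-scale lower bounds: Proof of Theorems~\ref{thm:short} and~\ref{thm:se-lower}}\label{sec:single}

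This section is independent of Sections~\ref{sec:window} and~\ref{sec:main} and has its own parameters. Put $N=2^n$, and let $X$ be the set of the $N'=2N+1$ possible inputs of a player.

\subsection{Large Fourier coefficients of dense sets}

The next lemma is a version of Vinogradov's lemma (compare \cite[Lemma~3.2]{GT12}). We include a proof because we need the denominator to be linear in $K$.

\begin{lemma}\label{lem:vino}
Let $1\le K\le N/2$ and $0<\rho\le1/(8K)$. Let $\mu$ be uniform on a subset of $X$ of density at least $1/K$. If $|\widehat\mu(\xi)|\ge1-\rho^2$, then $\|d\xi\|\le64K^2\rho/N$ for some integer $1\le d\le4K$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:fourier}(ii) and Markov's inequality, some arc of length $\rho$ contains $\xi x$ for at least $N'/(2K)\ge2$ elements $x\in X$. Two of these elements are at distance $d\le4K$, and $\alpha=\|d\xi\|$ is at most $\rho$. We may assume $\alpha>0$. Applying Fact~\ref{fact:ap} to each residue class modulo $d$ gives
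\[
\frac{N'}{2K}\le d\Big(\frac{\alpha N'}d+2\Big)\frac{2\rho}\alpha\le\frac{N'}{4K}+\frac{16K\rho}\alpha.
\]
Hence $\alpha\le64K^2\rho/N'$.
\end{proof}

\subsection{A bound for rectangles}

Fix $0<\eta<1/3$. Consider any sequence of parameters $(k,n,\Lambda)$ with $\Lambda\to\infty$ and $\Lambda\le\min\{N,\sqrt k\}$. Put
\[
K=\Lambda^{1-\eta},\qquad\rho=\sqrt{\frac{4\ln k}{\eta k}},\qquad\beta=\frac{64K^2\rho}N.
\]
Eventually $K\le N/2$ and $\rho\le1/(8K)$. Let $\mathfrak M$ be the set of $\xi\in\R/\Z$ with $\|d\xi\|\le\beta$ for some integer $1\le d\le4K$.

\begin{lemma}\label{lem:rect}
Let $\nu_1$ be uniform on $[0,\Delta)$, where $1\le\Delta\le\sqrt k$. Let $\nu_0$ be a finitely supported distribution on $\Z$ with
\begin{equation}\label{eq:major}
\sup_{\xi\in\mathfrak M}|\widehat\nu_1(\xi)-\widehat\nu_0(\xi)|=o\Big(\frac1{K^3\sqrt{\log k}}\Big).
\end{equation}
Suppose that for both $j\in\{0,1\}$ a public-coin protocol outputs $j$ with probability at least $1-\eps$ whenever $\nu_j(S)>0$. Then eventually its cost exceeds $(1-3\eta)k\log\Lambda$.
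\end{lemma}

\begin{proof}
Let $x$ be uniform on $X^k$. For $R\subseteq X^k$ put $|R|=\Pr[x\in R]$ and $\omega_j(R)=\E[\one_R(x)\,\nu_j(S)]$. Let $\omega=1/(N\sqrt k)$.

The law of $S$ is symmetric and unimodal, with variance at most $kN^2$. By Chebyshev's inequality it gives mass at least $3/8$ to $[0,\lceil2N\sqrt k\rceil)$. Its average over the shorter interval $[0,\Delta)$ is at least its average over this one, so
\begin{equation}\label{eq:total}
\omega_1(X^k)\ge\omega/8.
\end{equation}

Call a rectangle $R$ \emph{large} if $|R|\ge\Lambda^{-(1-2\eta)k}$. At least $\eta k$ sides of a large rectangle have density at least $1/K$, since otherwise $|R|<\Lambda^{-(1-\eta)^2k}$. Let $\mu_i$ be uniform on the $i$-th side. Then
\[
|\omega_1(R)-\omega_0(R)|\le|R|\int|\widehat\nu_1-\widehat\nu_0|\prod_i|\widehat\mu_i|\,d\xi.
\]
The set $\mathfrak M$ has measure at most $8K\beta=O(K^3\sqrt{\log k})\,\omega$, so by \eqref{eq:major} it contributes $o(\omega)$ to the integral. Outside $\mathfrak M$, every dense side has $|\widehat\mu_i|\le1-\rho^2$ by Lemma~\ref{lem:vino}. Use this for all but two of the dense sides, and use Cauchy--Schwarz and Parseval for those two. The contribution is at most $2e^{-(\eta k-2)\rho^2}K/N\le2k^{-3}K/N=o(\omega)$. Thus, uniformly over large rectangles,
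\begin{equation}\label{eq:large}
|\omega_1(R)-\omega_0(R)|\le o(\omega)\,|R|.
\end{equation}

For any rectangle, summing first over the coordinate with the densest side shows that $\omega_j(R)\le|R|^{1-1/k}/N$. Suppose the cost is at most $(1-3\eta)k\log\Lambda$, and fix the coins. The leaves whose rectangles are not large have total $\omega_j$-weight at most
\[
\Lambda^{(1-3\eta)k-(1-2\eta)(k-1)}/N\le\Lambda^{1-\eta k}/N=o(\omega).
\]
Together with \eqref{eq:large}, this shows that the set $Y$ of accepted inputs has $\omega_1(Y)-\omega_0(Y)\le o(\omega)$.

On the other hand, the average of $\omega_1(Y)-\omega_0(Y)$ over the coins is at least $(1-\eps)\omega_1(X^k)-\eps\,\omega_0(X^k)$. By \eqref{eq:total}, and \eqref{eq:large} with $R=X^k$, this is at least $(1-2\eps)\omega/8-o(\omega)$. This is a contradiction.
\end{proof}

Since $\eta$ is arbitrary, each of the two theorems follows once we verify \eqref{eq:major} for a suitable pair of distributions.

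\begin{proof}[Proof of Theorem~\ref{thm:se-lower}]
Take $\Lambda=\Lambda_{k,n}$. Let $\nu_1$ be the point mass at $0$, and let $\nu_0$ be the point mass at $F=\lfloor4K\rfloor!$. Every $d\le4K$ divides $F$, so on $\mathfrak M$ we have $|\widehat\nu_1-\widehat\nu_0|\le2\pi F\beta$. Because $K\le(n+\log k)^{1-\eta}$, we have $FK^5\log k=2^{o(n+\log k)}$, whereas $N\sqrt k\ge2^{(n+\log k)/2}$. This gives \eqref{eq:major}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Take $\Lambda=\min\{N,k^{1/40}\}$ and $\Delta=\lceil k^{1/4}\rceil$. Let $\nu_1$ and $\nu_0$ be uniform on $[0,\Delta)$ and $[-\Delta,0)$ respectively. Any $\xi\in\mathfrak M$ is within $\beta/d$ of a fraction with denominator $d\le4K$. Depending on whether this fraction is an integer, either $\|\xi\|\le\beta$ or $\|\xi\|\ge1/(8K)$. Fact~\ref{fact:fourier}(i) gives
\[
|\widehat\nu_1(\xi)-\widehat\nu_0(\xi)|\le\max\{4\pi\Delta\beta,\ 8K/\Delta\}=O\big(K^2k^{-1/4}\sqrt{\log k}\big).
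\]
This gives \eqref{eq:major}, since $K^5\le k^{1/8}$.
\end{proof}

\section{Proof of Corollaries~\ref{cor:all} and~\ref{cor:gate}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The upper bounds follow from Theorems~\ref{thm:sg-upper} and~\ref{thm:se-upper} and from announcing the inputs.

On the all-zero input, changing any one $x_i$ to $-1$ changes both functions. So on that input every player speaks with probability at least $1-2\eps$, and both complexities are $\Omega(k)$. For \textsc{Sum-Equal} this settles the cases where $k$ or $n$ is bounded, and Theorem~\ref{thm:se-lower} settles the rest.

For \textsc{Sum-Greater} let $A$ be a large constant. The $\Omega(k)$ bound covers $n<A$. For $k<A$ we use the theorem of Viola \cite{Vio15} that comparing two $n$-bit integers takes $\Omega(\log n)$ bits with public coins. If $k,n\ge A$ and $n<A\log k$, Theorem~\ref{thm:short} gives $\Omega(kn)$. Theorem~\ref{thm:main} covers the remaining case.
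\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gate}]
Every linear threshold function of $m$ Boolean variables can be written with integer weights and threshold of absolute value $2^{O(m\log m)}$ \cite{MTT61}. After each player adds up its own terms, and one player subtracts the threshold, we have an instance of $\SG_{k,n'}$ with $n'=O(kn\log(kn))$. Conversely, $\SG_{k,n-2}$ is computed by a threshold function of the $n$ binary digits of each of the numbers $x_i+2^{n-2}$. When $k=n^{o(1)}$, both $\log(n'/\log k)$ and $\log((n-2)/\log k)$ are $(1+o(1))\log n$. Now apply Theorems~\ref{thm:sg-upper} and~\ref{thm:main}.
\end{proof}

\end{document}
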